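\documentclass{amsart}
\usepackage{amssymb,eucal,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fF}{\mathfrak{F}}
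\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\SSeq}{\mathrm{SSeq}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\dArt}{\mathrm{dArt}}
\newcommand{\CoisCorr}{\mathrm{CoisCorr}}
\newcommand{\FCorr}{\mathrm{FormCorr}}
\newcommand{\QCorr}{\mathrm{QCorr}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
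\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{Functorial Quantization of Shifted Coisotropic Correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that deformation quantization is a symmetric monoidal functor on the $(\infty,n)$-category of $s$-shifted Poisson derived Artin stacks and iterated coisotropic correspondences, for all $0\le n\le s$. The essential case is $n=s$. There the top cells are unshifted Poisson stacks, whose quantization does not come from a map of operads, and they are sent to curved associative deformations. We obtain the functor by lifting Kontsevich's formality theorem to an equivalence of symmetric monoidal $(\infty,n)$-categories. As a consequence, quantization of Poisson stacks commutes with all derived coisotropic intersections in $1$-shifted Poisson stacks, a class that includes Hamiltonian and quasi-Hamiltonian reductions.
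\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quantization as a Functor}
The point of organizing symplectic and Poisson manifolds into a category of correspondences, as proposed by Weinstein \cite{We1,We2}, is that quantization ought to be a functor on it. A single statement would then say that quantization respects products, symmetries, reduction and gluing. Haugseng, Melani and Safronov \cite{HMS} built a source for such a functor in derived algebraic geometry. It is a symmetric monoidal $(\infty,n)$-category $\CoisCorr^s_n$ with $s$-shifted Poisson stacks as objects and $i$-fold coisotropic correspondences as $i$-morphisms. In this paper we construct the functor, for formal deformation quantization and $n\le s$.

An $i$-morphism of $\CoisCorr^s_n$ carries an $(s-i)$-shifted Poisson structure. When all these shifts are positive there is little to do, since the little discs operads $\bE_d$ are formal as Hopf operads for $d\ge2$. This is how positively shifted Poisson structures are quantized in \cite{CPTVV}, and coisotropic structures of shift at least $2$ in \cite{MS}.

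The situation changes at $n=s$, which is the first place where ordinary Poisson varieties occur. Their quantization is the theorem of Kontsevich \cite{Ko}, reproved by Tamarkin \cite{Ta1}. It does not extend to all Poisson algebras \cite{Ma}, and it is not functorial for Poisson maps \cite{Wi}. Moreover, the Swiss-cheese operad, which governs an $\bE_2$-algebra acting on an associative algebra, is not formal \cite{Li}. So there is no functor on algebras that could be applied to the bimodules defining coisotropic correspondences.

The strongest previous result in this range is due to Pridham \cite{Pr}. He showed that each $0$-shifted Poisson structure, and each $1$-shifted coisotropic structure, on derived Artin stacks with perfect cotangent complex has a curved quantization. This treats one morphism at a time. Compatibility with composition is a further question. It includes the question of whether formality commutes with Hamiltonian reduction of Poisson manifolds; see \cite{EKS,ENST} for work on that problem, and \cite{AM} for quantizations of $1$-shifted coisotropics on differentiable stacks. In another direction, Francis, Gwilliam and Kaipa \cite{FGK} deform mapping stacks by gluing together quantizations of the target. Our main theorem says that, for gluing along coisotropic correspondences, gluing the quantizations gives the quantization of the glued Poisson stack.

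\subsection{The Case of 1-Shifted Poisson Stacks}
We first explain the construction for $n=s=1$, pretending that all stacks are affine. An object is then an associative algebra $A$ in Poisson algebras. A morphism from $A$ to $B$ is an $(A,B)$-bimodule $M$ in Poisson algebras, and composition is the relative tensor product. Forgetting the brackets leaves a cospan of commutative algebras $A\to M\leftarrow B$.

By Koszul duality, a curved deformation of an $\bE_2$-algebra over $k[[\hbar]]$ is the same thing as an action of $D=\Sym(k[-3])$ on the undeformed algebra; compare \cite[\S5.3]{DAGX} and \cite[\S5]{To}. We accordingly define a quantum correspondence to be an action of $D$ on the cospan, regarded as a bimodule in filtered associative algebras. In the same way, a coisotropic structure is an action of $D$ on the cospan regarded as a bimodule in graded Poisson algebras with zero brackets. We must transport actions from one setting to the other, coherently under composition. This rests on three observations.
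\begin{enumerate}
\item Graded Poisson algebras of the form $\Sym_R(L)$, with $L$ a Lie algebroid over $R$, do have a symmetric monoidal quantization functor, namely the self-dual enveloping algebra. On associative algebra objects it agrees with the functor given by the formality of $\bE_2$.
\item If the cotangent complexes are dualizable, then the centre of the whole cospan is of this form. So every action factors through an action that can be quantized functorially.
\item Centres are not functorial, but the category of \emph{all} such factorizations is. We use the centre only to compute the classifying space of this category.
\end{enumerate}

\begin{remark}
That a self-dual deformation of polyvector fields is trivial for weight reasons is the key idea of \cite{Pr}, and (1) is a version of it. Approaching formality through the $\bE_2$-structure on the centre is due to Tamarkin \cite{Ta1}; see \cite{Fra,Fa} for the relation between centres and deformations. Our use of loop objects in Lie algebras follows \cite{GR,Kn,Sa1}.
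\end{remark}

\subsection{Overview of Results}
We work over a field $k$ of characteristic $0$ and fix an even rational Drinfeld associator. Stacks are derived Artin stacks locally of finite presentation over $k$. In \S\ref{subsec:functor} we define a symmetric monoidal $(\infty,n)$-category $\QCorr_n$ of \emph{quantum correspondences}. Its objects are stacks with curved $\bE_{n+1}$-quantizations, and its $i$-morphisms are $i$-fold spans with curved $\bE_{n+1-i}$-quantizations as iterated bimodules. Passing to associated graded objects gives a \emph{classical limit} functor $\QCorr_n\to\CoisCorr^n_n$.

\begin{thm}[See Theorem \ref{thm:main}]
For every $n\ge0$ the classical limit functor has a symmetric monoidal section
\[ Q\colon\CoisCorr^n_n\longrightarrow\QCorr_n .\]
The quantizations of the cells of dimension less than $n$ are uncurved.
\end{thm}

For $n<s$ the category $\CoisCorr^s_n$ is the underlying $(\infty,n)$-category of $\CoisCorr^s_s$, by Poisson additivity \cite{Sa1}, so this covers all $n\le s$. We deduce the theorem from a classification of all quantum correspondences. Let $\FCorr_n$ be the analogue of $\QCorr_n$ in which the curved deformations are Poisson rather than associative.

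\begin{thm}[See Theorem \ref{thm:main}]
There is an equivalence of symmetric monoidal $(\infty,n)$-categories $\FCorr_n\simeq\QCorr_n$ over $\CoisCorr^n_n$.
\end{thm}

For $n=0$ this is a form of the formality theorem of \cite{Ko,Pr}, which we do not use. For $n=1$ it has the following consequence.

\begin{cor}[See Corollary \ref{cor:reduction}]
Let $X$ be a $1$-shifted Poisson stack and let $M\to X\leftarrow N$ be coisotropic. Then the quantization of the $0$-shifted Poisson stack $M\times_XN$ is
\[ Q(M\times_XN)\simeq Q(M)\otimes_{Q(X)}Q(N). \]
\end{cor}

Hamiltonian and quasi-Hamiltonian reductions are intersections of this kind, with $X=[\mathfrak g^*/G]$ and $X=[G/G]$ respectively \cite{Sa2,Sa3}. No transversality, freeness or invariant connection is required.

We make no claim for $n>s$. There one meets coisotropic subvarieties of ordinary Poisson varieties, and already a zero of a Poisson structure need not give a module over Kontsevich's star product \cite{Wi}. We also do not compare $Q$ with Kontsevich's integral formula.

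\section{Categorical Preliminaries}
This section collects the algebra that we need. In \S\ref{subsec:morita} we fix notation for iterated bimodules, actions and centres. In \S\ref{subsec:operads} we introduce an operad interpolating between Poisson and associative algebras, and in \S\ref{subsec:lie} we study its iterated bimodules by means of Lie algebras. In \S\ref{subsec:koszul} we rewrite coisotropic structures as actions.

\subsection{Review of Higher Morita Categories and Centres}\label{subsec:morita}

\begin{defn}
A symmetric monoidal $\infty$-category $\cV$ is \emph{admissible} if it has sifted colimits and the tensor product preserves them in each variable. For $I=([i_1],\dots,[i_n])\in\Delta^n$ we write $\cV_I$ for the $\infty$-category $\mathfrak{ALG}_n(\cV)_I$ of \cite{Hau} and \cite[\S2.5]{HMS}, and call its objects \emph{cells}.
\end{defn}

Thus $\cV_{[0]}=\Alg(\cV)$, an object of $\cV_{[i]}$ is a string of $i$ composable bimodules, and $\cV_{([i],J)}\simeq(\cV_J)_{[i]}$. The functor $I\mapsto\cV_I$ is an $n$-uple category object in admissible $\infty$-categories, with inner faces given by relative tensor products. The Morita $(\infty,n)$-category of $\cV$ is the completion of the $n$-fold Segal space underlying $I\mapsto\cV_I^\simeq$.

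Let $K_I$ be the poset of faces of the cubical complex $\prod_t[0,i_t]$, and put $c(x)=n-\dim x$ for $x\in K_I$. We use the following facts.
\begin{itemize}
\item $\cV_I$ is the $\infty$-category of algebras for an operad with set of colours $K_I$. So a cell $M$ has components $M_x$, and limits, sifted colimits and tensor products are computed componentwise. An adjunction whose left adjoint is symmetric monoidal induces a componentwise adjunction on cells.
\item The construction $\cV\mapsto\cV_I$ commutes with $\Alg$, $\CAlg$ and $\LMod$. Here $\LMod(\cV)$ consists of pairs of an algebra and a left module. If $\one$ is initial in $\cV$ then it is initial in $\cV_I$.
\item If the tensor product of $\cV$ is the coproduct, then $\cV_I\simeq\Fun(K_I,\cV)$ by \cite[\S2.6]{HMS}.
\end{itemize}

\begin{defn}
Suppose $\one$ is initial in $\cV$. The \emph{centralizer} of a morphism $M\to N$ is the object $Z(M,N)$ representing $D\mapsto\Map_{M/}(D\otimes M,N)$. We put $Z(M)=Z(M,M)$.
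\end{defn}

If $Z(M)$ exists, then it is an algebra acting on $M$, and this action is a terminal object of $\LMod(\cV)\times_\cV\{M\}$ by \cite[Proposition 5.3.1.8]{HA}. It is called the \emph{centre} of $M$.

By a \emph{bialgebra} in $\cV$ we always mean a cocommutative coalgebra $D$ in $\CAlg(\cV)$. We also regard it as a constant bialgebra in each $\cV_I$. The comultiplication makes $\LMod_D(\cV)$ and $\Alg(\cV)_{D/}$ symmetric monoidal, with the tensor product of $\cV$ on underlying objects. Restriction of scalars is then a symmetric monoidal functor
\begin{equation}\label{eq:res}
\Alg(\cV)_{D/}\times_{\Alg(\cV)}\LMod(\cV)\longrightarrow\LMod_D(\cV).
\end{equation}

\subsection{Poisson and Beilinson--Drinfeld Algebras}\label{subsec:operads}

\begin{notation}
Let $\Gr$ be the $\infty$-category of weight-graded complexes over $k$, and let $V\wt i$ be $V$ with its weights raised by $i$. Let $u$ and $q$ be variables of degree $0$ and of weights $1$ and $2$, related by $q=u^2/4$. We write $\Gr[u]$ and $\Gr[q]$ for modules over $k[u]$ and $k[q]$ in $\Gr$. A \emph{tensor category} over one of these is a presentably symmetric monoidal $\infty$-category linear over it. \emph{Base change} and \emph{naturality} refer to linear, colimit-preserving symmetric monoidal functors.
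\end{notation}

\begin{defn}
Let $\bA$ be the operad over $k[q]$ generated by a unital commutative product of weight $0$ and a Lie bracket of weight $-1$, subject to the Leibniz rule and
\[ (ab)c-a(bc)=q\{b,\{a,c\}\}. \]
It is a Hopf operad, with
\begin{align*}
(a\otimes a')(b\otimes b')&=ab\otimes a'b'+q\{a,b\}\otimes\{a',b'\},\\
\{a\otimes a',b\otimes b'\}&=\{a,b\}\otimes a'b'+ab\otimes\{a',b'\}.
\end{align*}
\end{defn}

This is the operad of Livernet and Loday; see \cite{MR}. Modulo $q$ it is the Poisson operad $\bP_1$. Over $k[u]$ the product $a*b=ab+\frac u2\{a,b\}$ is associative, and $\bA$ becomes the Beilinson--Drinfeld operad $\mathbb{BD}_1$, the Rees construction of the PBW filtration on the associative operad. The operad $\bA$ consists of the fixed points of the involution of $\mathbb{BD}_1$ that reverses $*$ and sends $u$ to $-u$. Symmetrization identifies it with $(\Com\circ\Lie)[q]$ as a right $\Lie$-module.

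For a tensor category $\cB$ over $\Gr[q]$ we write $\cA(\cB)$, $\Pois(\cB)$ and $\Lie(\cB)$ for the $\infty$-categories of algebras over $\bA$, $\bP_1$ and $\Lie$, always with bracket of weight $-1$. They are admissible, the last under the cartesian product, and their units are initial. The last two make sense over $\Gr$. Any statement about $\cA$ applies to $\Pois$, by letting $q$ act through $k[q]\to k$.

The forgetful functor $\cA(\cB)\to\Lie(\cB)$ is lax symmetric monoidal via $(a,b)\mapsto a\otimes1+1\otimes b$. Its left adjoint $U$ has underlying object $U\mathfrak g\simeq\Sym\mathfrak g$, and is therefore symmetric monoidal.

The associator enters only through the following statement, which we prove in \S\ref{app:formality}.

\begin{propn}\label{propn:Phi}
There is a symmetric monoidal equivalence
\[ \Phi\colon\Alg(\Pois(\cB))\xrightarrow{\ \sim\ }\Alg(\cA(\cB)) \]
over $\cB$, natural in tensor categories $\cB$ over $\Gr[q]$. Its restriction to those $\cB$ on which $q$ acts through $k[q]\to k$ is identified with the identity.
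\end{propn}

\subsection{Iterated Bimodules in Lie Algebras}\label{subsec:lie}
In this subsection $\cB$ is a tensor category over $\Gr[q]$. We write $\cB_I=\Fun(K_I,\cB)$ for the cells in $(\cB,\oplus)$, and $x_!\colon\cB\to\cB_I$ for the left adjoint of evaluation at $x$.

\begin{lemma}\label{lem:deloop}
There is an equivalence $B\colon\Lie(\cB)_I\simeq\Fun(K_I^\op,\Lie(\cB))$. It commutes with the forgetful functor to $\cB$ and with the trivial Lie algebra functor. On underlying objects it is given by
\[ (BW)_x\simeq\cofib\bigl(\colim_{y<x}W_y\to W_x\bigr)[c(x)]. \]
In particular $B(x_!V)$ is $V[c(x)]$ at $x$ and zero elsewhere.
\end{lemma}
\begin{proof}
For $n=1$, let $B$ send a monoid $G$ to its bar construction $BG$, and a $(G,G')$-bimodule $M$ to the span $BG\leftarrow G\backslash M/G'\to BG'$. Its right adjoint is given by loop objects and by the fibre over $BG\times BG'$. Both functors are built from finite limits and sifted colimits. The conservative functor $\Lie(\cB)\to\cB$ preserves these, as does the trivial Lie algebra functor. In the stable $\infty$-category $\cB$ the adjunction is an equivalence and is given by the stated formula, so it is an equivalence for Lie algebras. The same argument applies to diagrams of Lie algebras, which gives the general case by induction on $n$.
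\end{proof}

\begin{lemma}\label{lem:EH}
The forgetful functor $\CAlg(\cA(\cB))\to\CAlg(\cB)$ is an equivalence. It takes $UW$, for $W$ a trivial Lie algebra, to $\Sym W$.
\end{lemma}
\begin{proof}
Commutative monoids in $\Lie(\cB)$ form an $\infty$-category equivalent to $\cB$, via trivial Lie algebras \cite[Chapter 6, \S1]{GR}. So the free object of $\CAlg(\cA(\cB))$ on $W$ is $UW\simeq\Sym W$. Both sides are thus monadic over $\cB$ with the same monad, and \cite[Corollary 4.7.3.16]{HA} applies.
\end{proof}

In particular $\Phi$ fixes commutative algebras and bialgebras. We call objects of $\CAlg(\cB)_I$ \emph{commutative cells}, and also regard them as cells in $\cA(\cB)$.

\begin{lemma}\label{lem:exist}
Every morphism of $\cA(\cB)_I$ has a centralizer.
\end{lemma}
\begin{proof}
The $\infty$-category $\cA(\cB)_I$ is presentable, so it suffices to show that $D\mapsto D\otimes M$ preserves colimits as a functor to cells under $M$. It preserves sifted colimits and the initial object. It remains to see that
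\[ (D\otimes M)\amalg_M(D'\otimes M)\longrightarrow(D\amalg D')\otimes M \]
is an equivalence. Both sides preserve sifted colimits in $(D,D',M)$, so we may assume that all three cells are in the image of $U$. By Lemma \ref{lem:deloop} we are reduced to the same statement in $(\Lie(\cB),\times)$. The functor taking $\mathfrak g$ to the usual enveloping algebra of $\mathfrak g\wt{-1}$ is conservative, monoidal and preserves colimits, which reduces us to associative algebras. There we may take $D$ and $D'$ to be tensor algebras. The claim then holds because $TV\otimes M$ is the free algebra under $M$ on the bimodule $V\otimes M$.
\end{proof}

\subsection{Deformations as Actions}\label{subsec:koszul}

\begin{defn}
Let $D$ be a bialgebra in an admissible $\cV$. We write $\cV^D=\LMod_D(\cV)_{\one/}$, where $D$ acts on $\one$ through the counit. A lift of a $D$-module to $\cV^D$ is called a \emph{trivialization of its curvature}. We write $\Sigma D$ for the bialgebra $\one\otimes_D\one$.
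\end{defn}

The next lemma is a form of Koszul duality; compare \cite[\S3]{Pre}.

\begin{lemma}\label{lem:koszul}
There is a symmetric monoidal equivalence $(\cV_{[i]})^D\simeq(\cV^{\Sigma D})_{[i]}$ over $\cV_{[i]}$, natural in $[i]$ and in $(\cV,D)$. Hence $(\cV_I)^D\simeq(\cV^{\Sigma^nD})_I$ for $I\in\Delta^n$.
\end{lemma}
\begin{proof}
Let $\cW$ be $\Mod_D(\cV)$ with the relative tensor product $\otimes_D$, so that $\LMod_D(\cV_{[i]})\simeq\cW_{[i]}$. Let $e\in\CAlg(\cW)$ be $\one$, and let $\cN$ be the monoidal $\infty$-category of $e$-bimodules in $\cW$. Algebras in $\cN$ are the same as algebras in $\cW$ under $e$, and they have the same bimodules and relative tensor products \cite[\S\S3.4.1, 4.4]{HA}. So the lax monoidal functor $\cN\to\cW$ induces an equivalence
\[ (\cN_{e/})_{[i]}\simeq(\cW_{[i]})_{e/}=(\cV_{[i]})^D, \]
naturally in $[i]$. The underlying $\infty$-category of $\cN$ is $\LMod_{\Sigma D}(\cV)$, and the forgetful functor $\cN\to\cV$ is monoidal and conservative.

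These constructions are contravariant in the augmented algebra $D$ and compatible with external tensor products. Restriction along the comultiplication therefore makes the displayed equivalence symmetric monoidal. It also makes $\cN$ a commutative monoid in monoidal $\infty$-categories. Indeed, the structure functors are lax monoidal, and they are monoidal because this can be checked in $\cV$. By the Eckmann--Hilton argument, the monoidal structure of $\cN$ underlies the symmetric monoidal structure that $\LMod_{\Sigma D}(\cV)$ gets from the comultiplication. Thus $\cN_{e/}\simeq\cV^{\Sigma D}$ as commutative monoids in monoidal $\infty$-categories.
\end{proof}

\begin{notation}
From now on $\cC$ is a tensor category over $\Gr$, and $\ell\in\cC$ is the image of $k\wt{-1}$. Thus the bracket of $A\in\Pois(\cC)$ is a map $\ell\otimes A\otimes A\to A$. Any $k$-linear $\cC$ is an example, with $\ell=\one$; a non-trivial $\ell$ is needed only in \S\ref{subsec:loc}. We put
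\[ \cC^\gr=\cC\otimes_k\Gr,\qquad\cC[q]=\cC\otimes_k\Gr[q],\qquad\cC[u]=\cC\otimes_k\Gr[u]. \]
In these categories weights, including that of the bracket, refer to the \emph{new} grading. We identify $\cC$ with the objects of weight $0$, and write $Z(j)$ for the weight $j$ part of $Z$. Finally,
\[ D_n=\Sym(\ell\wt2[-n-2]) \]
is the bialgebra in $\cC^\gr$ with a primitive generator. We have $\Sigma D_n\simeq D_{n-1}$.
\end{notation}

The functor $\CAlg(\cC)\to\Pois(\cC^\gr)$ is fully faithful, with image the algebras of weight $0$. This is because $\cC$ is a symmetric monoidal localization of the objects of weight $\le0$, and the weight $0$ part of $\bP_1$ is $\Com$.

\begin{lemma}\label{lem:flat}
If $M\in\LMod_{D_n}(\Pois(\cC^\gr)_I)$ is concentrated in weight $0$, then the space of trivializations of its curvature is contractible.
\end{lemma}
\begin{proof}
By the bar resolution of $\one$, this space is the totalization of the spaces $\Map(D_n^{\otimes m},M)$ of maps of cells. Now $D_n^{\otimes m}=UW$ for a cell $W$ in Lie algebras concentrated in weight $2$. Truncation of Lie algebras to weights $\ge1$ is a product-preserving coreflection, and it kills $M$. So each of these spaces is contractible.
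\end{proof}

\begin{propn}\label{propn:kappa}
There is a symmetric monoidal equivalence over $\CAlg(\cC)_I$,
\[ \Pois(\cC)_I\simeq\CAlg(\cC)_I\times_{\Pois(\cC^\gr)_I}\LMod_{D_n}(\Pois(\cC^\gr)_I), \]
natural in $I\in\Delta^n$ and in $\cC$.
\end{propn}
\begin{proof}
We prove the case $n=0$ in \S\ref{app:poisson}. For general $n$, Lemma \ref{lem:flat} identifies the right-hand side with the objects of weight $0$ in $(\Pois(\cC^\gr)_I)^{D_n}$. By Lemma \ref{lem:koszul} these are the cells of weight $0$ in $\Pois(\cC^\gr)^{D_0}$. By Lemma \ref{lem:flat} and the case $n=0$, they are the cells in $\Pois(\cC)$.
\end{proof}

\section{Formality for Iterated Cospans}
In this section we prove the algebraic form of our main theorem. We quantize Lie algebroids in \S\ref{subsec:algebroids}, and show in \S\ref{subsec:centres} that centres of commutative cells come from Lie algebroids. These two results are combined in \S\ref{subsec:formality}.

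\subsection{Quantization of Lie Algebroids}\label{subsec:algebroids}

\begin{defn}
An algebra $Z\in\Pois(\cC^\gr)$ is \emph{of algebroid type} if it lies in weights $\ge0$ and the multiplication maps $\Sym^j_{Z(0)}Z(1)\to Z(j)$ are equivalences. Let $\cL\subset\Pois(\cC^\gr)$ be the full subcategory of such algebras. Let $\cL^\cA\subset\cA(\cC[q])$ and $\cL^{\Pois}\subset\Pois(\cC[q])$ consist of the algebras in weights $\ge0$ whose reduction modulo $q$ lies in $\cL$.
\end{defn}

All three subcategories are closed under tensor products and sifted colimits.

\begin{propn}\label{propn:rigid}
The reduction functors $\cL^\cA\to\cL$ and $\cL^\Pois\to\cL$ are equivalences.
\end{propn}
\begin{proof}
The two cases are the same, and we treat the first. Let $\Lie^{0,1}\subset\Lie(\cC^\gr)$ consist of the Lie algebras concentrated in weights $0$ and $1$. Since the bracket has weight $-1$, truncation to weights $\le1$ is a coreflection of $\Lie(\cC^\gr)$. It gives functors
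\[ \tau\colon\cL^\cA\to\Lie^{0,1},\qquad\tau\colon\cL\to\Lie^{0,1}. \]
Their left adjoints are $\mathfrak h\mapsto U(\mathfrak h\otimes k[q])$ and $\mathfrak h\mapsto\Sym\mathfrak h$, which do land in the given subcategories. Both functors $\tau$ preserve sifted colimits.

Because $q$ has weight $2$, the map $\tau A\to\tau(A/q)$ is an equivalence for $A\in\cL^\cA$. The functor $\tau$ is conservative on $\cL$ by definition, and so on $\cL^\cA$ by the graded Nakayama lemma. Hence both are monadic. Reduction commutes with $\tau$ and with its left adjoint, so it is an equivalence by \cite[Corollary 4.7.3.16]{HA}.
\end{proof}

We write $Z[u]$ for $Z\otimes k[u]$.

\begin{cor}\label{cor:Theta}
There is a symmetric monoidal functor $\Theta\colon\cL\to\cA(\cC[u])$, natural in $\cC$ and preserving sifted colimits, with natural symmetric monoidal equivalences
\begin{enumerate}
\item $\Theta(Z)/u\simeq Z$ for $Z\in\cL$,
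\item $\Theta(M)\simeq M[u]$ for $M\in\CAlg(\cC)$,
\item $\Theta(Z)\simeq\Phi(Z[u])$ for $Z\in\Alg(\cL)$.
\end{enumerate}
The equivalences (2) and (3) reduce to (1) modulo $u$.
\end{cor}
\begin{proof}
Let $\Theta$ be the inverse of $\cL^\cA\to\cL$, followed by base change to $k[u]$. This gives (1). The functor $M\mapsto M\otimes k[q]$ is a lift of $\CAlg(\cC)\to\cL$ to $\cL^\cA$, which gives (2). Since $\Phi$ preserves underlying objects and is the identity modulo $q$, it restricts to a functor $\Alg(\cL^\Pois)\to\Alg(\cL^\cA)$ over $\Alg(\cL)$. So $Z\mapsto\Phi(Z\otimes k[q])$ is inverse to $\Alg(\cL^\cA)\to\Alg(\cL)$, which gives (3).
\end{proof}

\subsection{Centres of Commutative Cells}\label{subsec:centres}

\begin{defn}
An algebra $A\in\CAlg(\cC)$ is \emph{perfect} if its cotangent complex $\bL_A$ is a dualizable $A$-module. A commutative cell is \emph{perfect} if all its components are.
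\end{defn}

Perfect algebras are closed under finite colimits and base change. Our goal in this subsection is the following:

\begin{propn}\label{propn:centre}
If $M\in\CAlg(\cC)_I$ is perfect, then its centre $Z(M)$ in $\Pois(\cC^\gr)_I$ lies in $\cL_I$. Moreover, the action of $\Theta Z(M)$ on $\Theta M\simeq M[u]$ exhibits $\Theta Z(M)$ as the centre of $M[u]$ in $\cA(\cC[u])_I$. Similarly, $Z(M)[u]$ is the centre of $M[u]$ in $\Pois(\cC[u])_I$.
\end{propn}

The component $Z(M)_x$ should be thought of as the shifted polyvector fields on $M_x$ relative to the boundary of $x$. We first construct a predual for it, which needs no finiteness assumption. For $W\in\cB_I$ put $E_x(W)=(BW)_x[1]$.

\begin{lemma}\label{lem:H}
Let $\cB$ be a tensor category over $\Gr[q]$ and let $x\in K_I$. To each $M\in\CAlg(\cB)_I$ one can attach an $M_x$-module $\cH_x(M)$, compatibly with sifted colimits in $M$ and with base change, such that:
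\begin{enumerate}
\item for a map of commutative cells $M\to N$, the centralizer in $\cA(\cB)_I$ satisfies
\[ Z(M,N)_x\simeq\uHom_{M_x}(\cH_x(M),N_x), \]
naturally in $M\to N$ and compatibly with the comparison maps for base change;
\item $\cH_x(\Sym W)\simeq\Sym(W_x)\otimes\Sym(E_x(W)\wt{-1})$, naturally in $W\in\cB_I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F_x\colon\cB\to\cA(\cB)_I$ be left adjoint to evaluation at $x$, and let $\ab$ be left adjoint to $\CAlg(\cB)_I\to\cA(\cB)_I$. On commutative cells $N$ under $M$, the functor $N\mapsto\Map(V,Z(M,N)_x)$ is corepresented by
\[ G(V,M)=\ab(F_xV\otimes M)\otimes_{\ab(M)}M. \]
This commutes with sifted colimits in $M$ and with base change.

We compute it for $M=\Sym W$. For a Lie algebra $\mathfrak g$, let $C(\mathfrak g)$ be the Chevalley--Eilenberg chains of $\mathfrak g\wt{-1}$, with reduced part $\bar C(\mathfrak g)$. The left adjoint of the trivial Lie algebra functor is $\mathfrak g^\ab=\bar C(\mathfrak g)[-1]\wt1$. Comparing right adjoints shows that
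\[ \ab(UB^{-1}\mathfrak g)\simeq\Sym B^{-1}(\mathfrak g^\ab) \]
for any diagram $\mathfrak g\colon K_I^\op\to\Lie(\cB)$, where $\mathfrak g^\ab$ is formed objectwise. By Lemmas \ref{lem:deloop} and \ref{lem:EH} we have $F_xV\otimes M\simeq UB^{-1}(\mathfrak f\times BW)$. Here $BW$ has the trivial bracket, and $\mathfrak f$ is the free Lie algebra on $V[c(x)]$ at $x$ and zero elsewhere. The K\"unneth formula shows that $(\mathfrak f\times BW)^\ab$ is the sum of $(BW)^\ab$ and a diagram supported at $x$ with value $V[c(x)]\otimes C((BW)_x)$. Hence
\begin{equation}\label{eq:G}
G(V,\Sym W)\simeq\Sym W\otimes\Sym x_!\bigl(V\otimes\Sym(E_x(W)\wt{-1})\bigr).
\end{equation}

For general $M$, pass to symmetric sequences in $\cB$, the tensor category obtained by freely adjoining an object $V$. The arity one part of $G(V,M)_x$ is $V\otimes\cH_x(M)$ for a unique $M_x$-module $\cH_x(M)$ in $\cB$. We get a natural map to $G(V,M)$ from the commutative cell freely generated under $M$ by the module $V\otimes\cH_x(M)$ at $x$. It is an equivalence for $M=\Sym W$ by \eqref{eq:G}. Since these cells generate under sifted colimits, it is always an equivalence. Specializing $V$ to objects of $\cB$ proves (1), and \eqref{eq:G} gives (2).
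\end{proof}

\begin{remark}\label{rmk:local}
It follows that, for commutative cells, the Poisson algebra $Z(M,N)_x$ depends on $N$ only through $N_x$. It is also unchanged when $M$ and $N$ are restricted to the faces of $x$. Indeed, the restriction map is an equivalence for $M=\Sym W$ by \eqref{eq:G}, and both sides take sifted colimits in $M$ to limits. So in computing $Z(M,N)_x$ we may assume that $x$ is the largest element of $K_I$ and that $N$ is the constant cell on $N_x$.
\end{remark}

Next we determine the product in the linear case.

\begin{lemma}\label{lem:linear}
Let $W\in\cC_I$ have dualizable components, and let $Z_W=Z(\Sym W,\one)$ be the centralizer of the augmentation in $\Pois(\cC^\gr)_I$. Then $\Sym^j(Z_{W,x}(1))\to Z_{W,x}(j)$ is an equivalence for all $j\ge0$.
\end{lemma}
\begin{proof}
The object $E=E_x(W)$ is dualizable, and Lemma \ref{lem:H} gives $Z_{W,x}\simeq\bigoplus_{j\ge0}(\Sym^jE)^\vee\wt j$, naturally in $W$. We claim that the projections induce an equivalence of commutative algebras
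\begin{equation}\label{eq:kunneth}
Z_{W,x}\otimes Z_{W',x}\longrightarrow Z_{W\oplus W',x}.
\end{equation}
The contravariant functor $Z(-,\one)$ on augmented cells is lax symmetric monoidal, and $\Sym W'$ is a cocommutative coalgebra. So $R=Z_{W'}$ is a commutative algebra in cells, and hence a commutative cell by Lemma \ref{lem:EH}. The universal property of centralizers gives $Z_{W\oplus W'}\simeq Z(\Sym W,R)$, for the map $\Sym W\to\one\to R$. Under this equivalence \eqref{eq:kunneth} is the component at $x$ of the canonical map $Z_W\otimes R\to Z(\Sym W,R)$. By Remark \ref{rmk:local} we may take $R$ constant, and then this is the comparison map for base change to $R$-modules. By Lemma \ref{lem:H} it is
\[ \uHom(S,\one)\otimes R_x\longrightarrow\uHom(S,R_x),\qquad S=\bigoplus_j\Sym^j(E)\wt{-j}. \]
This is an equivalence, since each $\Sym^jE$ is dualizable and $R_x$ lies in weights $\ge0$.

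The map in the statement is a transformation $\mu_W\colon\Sym^j(E^\vee)\to(\Sym^jE)^\vee$, natural in $W$. For $W^{\oplus j}$, an alternating sum of the coordinate projections cuts out the multilinear summand of the source and of the target. By \eqref{eq:kunneth}, $\mu_{W^{\oplus j}}$ is an equivalence on these summands, both being $Z_{W,x}(1)^{\otimes j}$. The diagonal and sum maps $W\to W^{\oplus j}\to W$ factor multiplication by $j!$ through the multilinear summands. So $\mu_W$ is a retract of an equivalence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propn:centre}]
Fix $x$, and apply Remark \ref{rmk:local} to replace $Z(M)_x$ by $Z(M,M_x)_x$. By adjunction this is the centralizer of the augmentation $M_x\otimes M\to M_x$, computed over $\Mod_{M_x}(\cC)$. Replacing $\cC$ by this category, it suffices for the first assertion to show that $Z(M,\one)_x$ is the free commutative algebra on its weight one part when $M$ is perfect and augmented.

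Let $\widetilde M$ be $M$ with the adic filtration. This is the cell in filtered objects of $\cC$ obtained by applying the sifted-colimit-preserving functor that takes the augmented algebra $\Sym V$ to $\Sym(V\{1\})$. Here $V\{j\}$ is the filtered object freely generated by $V$ in filtration degree $j$. The underlying cell of $\widetilde M$ is $M$. Its associated graded is $\Sym W$, where $W_y=\bL_{M_y}\otimes_{M_y}\one$ is dualizable.

Write $\cH_x(\widetilde M)\otimes_{\widetilde M_x}\one=\bigoplus_{j}S_j\wt{-j}$. The objects of the form $V\{j\}$ make up a full subcategory $\cC\{j\}$ that is closed under colimits, and on which $\gr$ is an equivalence to $\cC$. By Lemma \ref{lem:H}(2), $S_j$ lies in $\cC\{j\}$ when $M$ is free. It therefore does so for every augmented $M$. Applying $\gr$ gives $S_j\simeq\Sym^j(E_x(W))\{j\}$ for $j\ge0$ and $S_j=0$ for $j<0$. In particular each $S_j$ is dualizable.

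By Lemma \ref{lem:H}(1), the algebra $\widetilde Z=Z(\widetilde M,\one)_x$ thus has $\widetilde Z(j)=S_j^\vee$, and its formation commutes with base change. Its underlying algebra is $Z(M,\one)_x$ and its associated graded is $Z_{W,x}$. The map $\Sym^j\widetilde Z(1)\to\widetilde Z(j)$ lies in $\cC\{-j\}$, and it becomes an equivalence under $\gr$ by Lemma \ref{lem:linear}. So it is an equivalence, which proves that $Z(M)\in\cL_I$.

Now let $Z'$ be the centre of $M[u]$ in $\cA(\cC[u])_I$. By Lemma \ref{lem:H}(1), the components of $Z'$ are $u$-complete, because those of $M[u]$ are. Since $k$ is a perfect $k[u]$-module, the comparison map $Z'/u\to Z(M)$ is an equivalence. The map $\Theta Z(M)\to Z'$ classifying the action is therefore an equivalence modulo $u$. Its source lies in weights $\ge0$ and so is also $u$-complete. Hence the map is an equivalence. The same argument applies to $\Pois(\cC[u])$.
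\end{proof}

\subsection{The Formality Equivalence}\label{subsec:formality}

\begin{defn}\label{defn:PFQ}
For $I\in\Delta^n$, let $\fK_n(\cC)_I\subset\CAlg(\cC)_I^\simeq$ be the space of perfect commutative cells. Taking $\cV$ to be $\Pois(\cC^\gr)$, $\Pois(\cC[u])$ and $\cA(\cC[u])$ in the pullback
\[ \fK_n(\cC)_I\times_{\cV_I}\LMod_{D_n}(\cV_I) \]
defines $\fP_n(\cC)_I$, $\fF_n(\cC)_I$ and $\fQ_n(\cC)_I$ respectively. In the last two cases the cell and $D_n$ are tensored with $k[u]$. The points of $\fF_n$ are \emph{curved formal Poisson structures}, and those of $\fQ_n$ are \emph{curved quantizations}.
\end{defn}

These are symmetric monoidal $n$-uple Segal spaces, natural in $\cC$. Reduction modulo $u$ gives maps $\fF_n\to\fP_n\leftarrow\fQ_n$, and base change along $k\to k[u]$ gives a section of the first. By Proposition \ref{propn:kappa}, $\fP_n(\cC)_I$ is the space of cells in $\Pois(\cC)$ whose underlying commutative cell is perfect.

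\begin{remark}\label{rmk:meaning}
Take $\ell=\one$ for simplicity. Setting $u=1$ turns a curved quantization of $M$ into an action of $\Sym(k[-n-2])$ on $M$ as an iterated bimodule in associative algebras. Applying Lemma \ref{lem:koszul} $n+1$ times gives
\[ (\Alg(\cC)_I)^{\Sym(k[-n-2])}\simeq\Alg(\LMod_{\Sym(k[-1])}(\cC))_I . \]
Modules over the bialgebra $\Sym(k[-1])$ are symmetric monoidally equivalent to $\hbar$-complete $k[[\hbar]]$-modules, with the forgetful functor corresponding to reduction modulo $\hbar$. So an action with trivialized curvature is precisely a deformation of $M$ over $k[[\hbar]]$ in the usual sense.

For $n=0$ and $\cC=\Mod_k$, a trivialization is a splitting of an extension of the abelian Lie algebra $k[-1]$ by $M$, by Lemma \ref{lem:deloop}. The obstructions lie in $H^2(M)$, so a trivialization exists if $M$ is connective. By adjunction, a curved quantization is itself a Maurer--Cartan element $\sum_{j\ge1}\hbar^j\Delta_j$ in the shifted centre of $M[u]$, with $\Delta_j$ of weight $j+1$. This is the usual bound on the order of the coefficients of a star product.
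\end{remark}

\begin{thm}\label{thm:local}
There is an equivalence $\fF_n(\cC)\simeq\fQ_n(\cC)$ of symmetric monoidal $n$-uple Segal spaces over $\fP_n(\cC)$, natural in $\cC$.
\end{thm}
\begin{proof}
Put $\cE_I=\Alg(\Pois(\cC[u])_I)$ and
\[ \cT_I=(\cE_I)_{D_n/}\times_{\cE_I}\LMod(\cL_I)\times_{\cL_I}\fK_n(\cC)_I . \]
An object of $\cT_I$ consists of a perfect commutative cell $M$, an algebra $Z\in\Alg(\cL_I)$, an action of $Z$ on $M$, and a map $f\colon D_n\to Z[u]$ in $\cE_I$. This is a symmetric monoidal $\infty$-category, functorial in $I$ and $\cC$.

Restricting the action of $Z[u]$ on $M[u]$ along $f$, as in \eqref{eq:res}, gives a functor $\cT_I\to\fF_n(\cC)_I$. We can also apply $\Theta$, to get an action of $\Theta Z$ on $\Theta M\simeq M[u]$ in $\cA(\cC[u])_I$, and restrict it along
\[ D_n\simeq\Phi(D_n)\xrightarrow{\Phi(f)}\Phi(Z[u])\simeq\Theta Z. \]
Here we use Lemma \ref{lem:EH} and Corollary \ref{cor:Theta}. This gives a functor $\cT_I\to\fQ_n(\cC)_I$. Both functors are symmetric monoidal and natural in $I$ and $\cC$. They agree modulo $u$, by the last assertion of Corollary \ref{cor:Theta}. Their targets are $\infty$-groupoids, and the classifying space functor preserves finite products. So we obtain a natural commutative square of symmetric monoidal multisimplicial spaces
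\[
\begin{tikzcd}
{|\cT|}\arrow{r}\arrow{d}&\fQ_n(\cC)\arrow{d}\\
\fF_n(\cC)\arrow{r}&\fP_n(\cC).
\end{tikzcd}
\]

It remains to show that the two maps out of $|\cT|$ are equivalences. We may check this for a fixed $I$ and over a fixed point $M$ of the space $\fK_n(\cC)_I$. The fibre of $\cT_I$ at $M$ is the left fibration over $\LMod(\cL_I)\times_{\cL_I}\{M\}$ classified by
\[ Z\longmapsto\Map_{\cE_I}(D_n,Z[u]). \]
Its classifying space is the colimit of this functor. By Proposition \ref{propn:centre} the base has a terminal object, namely $Z(M)$. The fibre of $|\cT_I|$ is therefore $\Map_{\cE_I}(D_n,Z(M)[u])$.

Since $Z(M)[u]$ is the centre of $M[u]$ in $\Pois(\cC[u])_I$, this space maps by an equivalence to the fibre of $\fF_n(\cC)_I$. The equivalence $\Phi$ identifies it with $\Map(D_n,\Theta Z(M))$. Since $\Theta Z(M)$ is the centre of $M[u]$ in $\cA(\cC[u])_I$, it also maps by an equivalence to the fibre of $\fQ_n(\cC)_I$.
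\end{proof}

We define $Q_n$ to be the composite $\fP_n(\cC)\to\fF_n(\cC)\simeq\fQ_n(\cC)$. It is a section of reduction modulo $u$.

\begin{propn}\label{propn:props}
Let $n\ge1$.
\begin{enumerate}
\item If some entry of $I$ is $[0]$, then the curvature of $Q_n(M)$ can be trivialized for every $M\in\fP_n(\cC)_I$.
\item On endomorphisms of the unit, $Q_n$ restricts to $Q_{n-1}$.
\end{enumerate}
\end{propn}
\begin{proof}
(1) We have $\cV_I\simeq\Alg(\cV)_{I'}$ for some $I'\in\Delta^{n-1}$. So $\Phi$ gives a natural symmetric monoidal equivalence $\Psi\colon\Pois(\cB)_I\simeq\cA(\cB)_I$, and $\Psi(Z[u])\simeq\Theta Z$ for $Z\in\cL_I$ by Corollary \ref{cor:Theta}. On $\Alg(\cV_I)\simeq\Alg_{\bE_2}(\cV)_{I'}$ there are now two equivalences, namely $\Alg(\Psi)$ and the one used in Theorem \ref{thm:local}. They apply $\Phi$ in the two coordinate directions of $\bE_2$. Each commutes with reflection in its other direction, so they are conjugate by a quarter turn. The connected group $SO(2)$ acts on $\Alg_{\bE_2}(\cV)$ over $\cV$, naturally in $\cV$. So the two equivalences agree, compatibly with the forgetful functors and with reduction modulo $q$. It follows that the equivalence $\fF_n(\cC)_I\simeq\fQ_n(\cC)_I$ is induced by $\Psi$. Thus it preserves trivializations of curvature, and Lemma \ref{lem:flat} provides one.

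(2) Let $\iota\colon\cV\to\cV_{[1]}$ be the inclusion of bimodules over the unit. The pushout square defining $\Sigma D_n\simeq D_{n-1}$ is a map of bialgebras $D_n\to\iota D_{n-1}$. Applying $\iota$ and restricting along this map identifies $\fP_{n-1}$, $\fF_{n-1}$ and $\fQ_{n-1}$ with the endomorphisms of the unit in $\fP_n$, $\fF_n$ and $\fQ_n$. This is the equivalence $\LMod_{\Sigma D}(\cV)\simeq\cN$ from the proof of Lemma \ref{lem:koszul}, so it is compatible with Proposition \ref{propn:kappa}. The same recipe defines a functor between the categories $\cT$, which commutes with the square in the proof of Theorem \ref{thm:local}.
\end{proof}

\section{Higher Categories of Quantum Correspondences}
We now pass from algebras to stacks. In \S\ref{subsec:loc} we recall formal localization and check that it produces perfect algebras. In \S\ref{subsec:functor} we apply Theorem \ref{thm:local} to the coefficients in higher categories of spans.

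\subsection{Review of Formal Localization}\label{subsec:loc}
Let $\dArt$ be the $\infty$-category of derived Artin stacks locally of finite presentation. For $X\in\dArt$ and a point $\Spec A\to X_{\mathrm{dR}}$, put $X_A=X\times_{X_{\mathrm{dR}}}\Spec A$. Following \cite{CPTVV}, we consider the presheaves of graded mixed commutative algebras
\[ \mathbb D_X(A)=\mathrm{DR}(A^\red/A),\qquad\cP_X(A)=\mathrm{DR}(\Spec A^\red/X_A) \]
on affine schemes over $X_{\mathrm{dR}}$. Let $\cM_X$ be the $\infty$-category of $\mathbb D_X$-modules in presheaves of graded mixed complexes, so that $\cP_X\in\CAlg(\cM_X)$. We make $\cM_X$ a tensor category over $\Gr$ by taking $\ell$ to be the unit placed in mixed weight $-2$. A morphism $f\colon Y\to X$ gives a base change functor $f^*\colon\cM_X\to\cM_Y$ and a map $f^*\cP_X\to\cP_Y$.

\begin{remark}
Brackets on $\cP_X$ must be allowed to lower the mixed weight. In \cite{CPTVV,HMS} this is arranged by tensoring with an ind-object $k(\infty)$. We use the finite twist $\ell$ instead; a twist of weight two is also used in \cite{FGK}, following Tomi\'c. The $p$-vector component of a Poisson or coisotropic structure is then twisted by $\ell^{1-p}$. Absolute and relative $p$-vectors have mixed weights $\ge-p$, so after this twist they have mixed weights $\ge p-2$. For $p\ge2$ their realization is therefore the Tate realization that defines these structures in \cite{CPTVV,MS}. Only the two properties in the next lemma are used below.
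\end{remark}

\begin{lemma}\label{lem:loc}
The assignment $X\mapsto\cP_X$ takes finite limits of stacks to finite colimits of algebras, and each $\cP_X$ is perfect.
\end{lemma}
\begin{proof}
The first statement means that $\cP_{\Spec k}\simeq\one$, and that $\cP_{X\times_ZY}$ is the pushout of the pullbacks of $\cP_X\leftarrow\cP_Z\to\cP_Y$. It is proved in \cite[\S3.1]{HMS}, by an argument that takes place in graded mixed algebras.

For the second, let $\xi\colon\Spec A^\red\to X$ correspond to a point of $X_{\mathrm{dR}}$. By \cite[Proposition 2.2.7]{CPTVV}, the map of graded algebras underlying $\mathbb D_X(A)\to\cP_X(A)$ is obtained by applying $\Sym_{A^\red}$ to
\[ \bL_{A^\red/A}[-1]\longrightarrow\bL_{\Spec A^\red/X_A}[-1]. \]
The cofibre of this map is $\xi^*\bL_X$. So the graded module underlying $\bL_{\cP_X}(A)$ is $\cP_X(A)\otimes_{A^\red}\xi^*\bL_X$, generated in mixed weight $1$. It is dualizable, and compatible with base change in $A$. Forgetting the mixed structure is conservative and symmetric monoidal and preserves internal Homs, so $\bL_{\cP_X}(A)$ has both properties as well. A presheaf of modules with these two properties is dualizable.
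\end{proof}

\subsection{The Quantization Functor}\label{subsec:functor}
For a functor $F$ from $\dArt^\op$ to symmetric monoidal $n$-uple Segal spaces, let $\Span_n(\dArt;F)$ be the symmetric monoidal $n$-fold Segal space of spans with coefficients in $F$, as in \cite[\S2.3]{HMS}. It is functorial in $F$ and preserves limits in $F$. By \cite[\S\S2.4, 2.6]{HMS}, the first property in Lemma \ref{lem:loc} gives a symmetric monoidal functor from $\Span_n(\dArt)$ to spans with coefficients in commutative cells of $\cM$. The components of the resulting cells are pullbacks of algebras $\cP_X$. So by the second property this is a functor
\[ \cP\colon\Span_n(\dArt)\longrightarrow\Span_n(\dArt;\fK_n(\cM)). \]

\begin{defn}
For $F$ equal to $\fP_n$, $\fF_n$ or $\fQ_n$, let $\widehat F$ be the completion of its underlying $n$-fold Segal space. The pullbacks
\[ \Span_n(\dArt)\times_{\Span_n(\dArt;\fK_n(\cM))}\Span_n(\dArt;\widehat F(\cM)) \]
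are symmetric monoidal $(\infty,n)$-categories. We denote them by $\CoisCorr^n_n$, $\FCorr_n$ and $\QCorr_n$ respectively. The \emph{classical limit} functors from the last two to the first are induced by reduction modulo $u$.
\end{defn}

In \cite{HMS} the coefficients for $\CoisCorr^n_n$ are the Morita $(\infty,n)$-categories of all $\bP_1$-algebras and of all commutative algebras. This gives the same pullback as ours, by Proposition \ref{propn:kappa} and because $\cP$ lands in the subcategory of perfect cells.

\begin{thm}\label{thm:main}
For every $n\ge0$ there is an equivalence of symmetric monoidal $(\infty,n)$-categories $\FCorr_n\simeq\QCorr_n$ over $\CoisCorr^n_n$. In particular, the classical limit functor has a symmetric monoidal section
\[ Q\colon\CoisCorr^n_n\longrightarrow\QCorr_n . \]
It takes cells of dimension less than $n$ to quantizations whose curvature can be trivialized. For $n\ge1$ it restricts, on endomorphisms of $\Spec k$, to the corresponding functor for $n-1$.
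\end{thm}
\begin{proof}
Theorem \ref{thm:local} is natural in $\cC$. It therefore gives an equivalence $\fF_n(\cM)\simeq\fQ_n(\cM)$ over $\fP_n(\cM)$ of functors on $\dArt^\op$. The section $Q_n$ is natural in the same way. We complete, apply $\Span_n(\dArt;-)$ and pull back along $\cP$. The last two assertions follow from Proposition \ref{propn:props}.
\end{proof}

\begin{cor}\label{cor:reduction}
Let $X$ be a $1$-shifted Poisson stack, and let $M$ and $N$ be coisotropic correspondences from $\Spec k$ to $X$ and from $X$ to $\Spec k$. Give $M\times_XN$ the $0$-shifted Poisson structure of the composite. Then there is an equivalence of curved quantizations of $\cP_{M\times_XN}$
\[ Q(M\times_XN)\simeq Q(M)\otimes_{Q(X)}Q(N), \]
where the terms on the right are pulled back to $M\times_XN$. The left-hand side is given by the case $n=0$ of Theorem \ref{thm:main}, so it depends only on the Poisson stack $M\times_XN$.
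\end{cor}
\begin{proof}
The right-hand side is the composite of $Q(M)$ and $Q(N)$ in $\QCorr_1$. Now apply Theorem \ref{thm:main} with $n=1$.
\end{proof}

\begin{remark}
Composing with $Q$ turns any extended topological field theory valued in $\CoisCorr^n_n$, such as those proposed in \cite{HMS}, into one valued in $\QCorr_n$. The classical theory assigns a $0$-shifted Poisson stack to a closed $n$-manifold. The quantization of this stack can then be computed from any decomposition of the manifold, by relative tensor products.
\end{remark}

\appendix
\section{Algebraic Structures Natural in the Tensor Category}
In this appendix we prove Proposition \ref{propn:Phi} and the case $n=0$ of Proposition \ref{propn:kappa}. Both assert an equivalence that is natural in a tensor category, and both are proved by passing to the universal example.

Recall that algebras in $\cB$ over an operad $\mathcal O$ are the same as base change functors $\cU_{\mathcal O}\to\cB$, where $\cU_{\mathcal O}$ is the tensor category of enriched presheaves on the PROP of $\mathcal O$. A Hopf structure on $\mathcal O$ makes $\cU_{\mathcal O}$ a cocommutative coalgebra in tensor categories, and this defines the tensor product of algebras. We write $\SSeq$ for symmetric sequences, the free tensor category on an object $V$.

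\subsection{Formality in Families}\label{app:formality}
We use the following form of the formality of $\bE_2$. An associator gives an equivalence between $C_*(\bE_2;k)$ and $H_*(\bE_2;k)$ as unital operads in cocommutative coalgebras \cite{Ta2}, \cite[Chapter II.14]{Fre}. It is the composite of two steps. The first is the map from parenthesized braids to chord diagrams defined by the associator. The second is the formality of the Drinfeld--Kohno Lie algebras, which commutes with $t_{ij}\mapsto-t_{ij}$. For an even associator the first step takes complex conjugation to this involution (see \cite[\S4]{BCH}), so the equivalence is equivariant for a reflection of the plane. Even rational associators exist by \cite[Proposition 5.4]{Dr}.

The $\infty$-category $\Alg(\cA(\cB))$ is a weighted limit of the powers of $\cA(\cB)$. As a functor of $\cB$ it is therefore corepresented by the corresponding weighted colimit $\cU$ of the tensor powers of $\cU_\bA$. This is a cocommutative coalgebra in tensor categories over $\Gr[q]$. Let $z\in\cU$ be the universal algebra.

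\begin{defn}
An object of $\Gr[q]$ is \emph{pure} if it is a finite sum of objects $k[q]\wt{-i}[i]$.
\end{defn}

\begin{lemma}\label{lem:prop}
The objects $z^{\otimes m}$ are compact, their shifts in weight and degree generate $\cU$ under colimits, and the mapping objects $\uHom(z^{\otimes m},z^{\otimes l})\in\Gr[q]$ are pure.
\end{lemma}
\begin{proof}
These objects generate a full tensor subcategory containing the universal algebra. The identity of $\cU$ factors through it, so it is all of $\cU$.

By Lemma \ref{lem:deloop}, the free object of $\Alg(\cA(\cB))$ on $V$ is $TV=UB^{-1}\mathfrak f$, where $\mathfrak f$ is the free Lie algebra on $V[1]$. It commutes with base change, and its underlying object is $\Sym(\mathfrak f[-1])$. Each bracket occurring here has weight $-1$ and homological degree $1$. So the symmetric sequence $TV\in\SSeq$ is pure in each arity.

Let $i\colon\SSeq\to\cU$ classify the object $z$, and let $r\colon\cU\to\SSeq$ classify the algebra $TV$. The maps $V\to TV$ and $Tz\to z$ give transformations $\mathrm{id}\to ri$ and $ir\to\mathrm{id}$, which satisfy the triangle identities up to homotopy. Thus $r$ is right adjoint to $i$, and $\uHom(z^{\otimes m},-)$ is the arity $m$ part of $r$. This functor preserves colimits, and it takes $z^{\otimes l}$ to the arity $m$ part of $(TV)^{\otimes l}$, which is pure.
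\end{proof}

Galois descent along $k[q^{\pm1}]\to k[u^{\pm1}]$ identifies graded $k[q^{\pm1}]$-modules with complexes carrying an involution. Let $\rho$ be the symmetric monoidal functor from $\Gr[q]$ to such complexes that inverts $q$.

\begin{lemma}\label{lem:pure}
The functor $\rho$ is fully faithful on pure objects.
\end{lemma}
\begin{proof}
The mapping complex from $k[q]\wt{-i}[i]$ to $k[q]\wt{-j}[j]$ is the weight $j-i$ part of $k[q]$, placed in homological degree $j-i$. Inverting $q$ changes this only when $j-i<0$, and then both mapping spaces are contractible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propn:Phi}]
By \cite{RZ}, the enriched presheaf construction gives a symmetric monoidal equivalence from enriched $\infty$-categories to presentable module categories marked by a space of atomic generators. So by Lemma \ref{lem:prop}, $\cU$ consists of presheaves on the symmetric monoidal $\Gr[q]$-enriched $\infty$-category $\mathsf P$ with objects $z^{\otimes m}$. We take its space of objects to be the groupoid of finite sets. The coalgebra structure of $\cU$ makes $\mathsf P$ a cocommutative coalgebra, given by the diagonal on objects. We call such a structure a \emph{Hopf PROP}. By Lemma \ref{lem:pure}, change of enrichment along $\rho$ is fully faithful on Hopf PROPs with pure mapping objects.

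The functor $\rho$ takes $\bA$ to the associative Hopf operad, with the involution that reverses the product. By Dunn additivity \cite[Theorem 5.1.2.2]{HA}, it takes $\mathsf P$ to the Hopf PROP of $C_*(\bE_2;k)$, with the involution that reflects one coordinate. Let $\mathsf H$ be the Hopf PROP of $H_*(\bE_2;k)$ over $\Gr$, with $H_i$ placed in weight $-i$. Then $\mathsf H\otimes k[q]$ is pure. The reflection acts on $H_i$ by $(-1)^i$, so equivariant formality says that $\rho(\mathsf P)\simeq\rho(\mathsf H\otimes k[q])$. Hence $\mathsf P\simeq\mathsf H\otimes k[q]$.

Reducing this equivalence modulo $q$ identifies $\mathsf H$ with $\mathsf P/q$. We thus get an equivalence of Hopf PROPs
\[ \mathsf P\simeq(\mathsf P/q)\otimes k[q], \]
which is the identity on objects and the identity modulo $q$. Presheaves on the right-hand side corepresent $\Alg(\Pois(-))$, so this equivalence gives $\Phi$.
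\end{proof}

\subsection{Poisson Structures as Actions}\label{app:poisson}
Let $\cQ(\cC)\subset\LMod_{D_0}(\Pois(\cC^\gr))$ consist of the objects of weight $0$. We must construct a natural symmetric monoidal equivalence $\Pois(\cC)\simeq\cQ(\cC)$ over $\CAlg(\cC)$. We start with the analogue for Lie algebras. Write $D_0=Uw$, where $w=\ell\wt2[-2]$ is a commutative monoid in $\Lie(\cC^\gr)$.

\begin{lemma}\label{lem:liekappa}
The $\infty$-category of objects of weight $0$ in $\LMod_w(\Lie(\cC^\gr))$ is equivalent to $\Lie(\cC)$, naturally and over $\cC$.
\end{lemma}
\begin{proof}
As in Lemma \ref{lem:flat}, such a module $\mathfrak m$ receives an essentially unique map from $0$. By Lemma \ref{lem:deloop} it is therefore the same as a split extension of the abelian Lie algebra $w[1]$ by $\mathfrak m$, that is, an action of $w[1]$ on $\mathfrak m$ by derivations. We twist by $\wt{-1}$ so that brackets have weight $0$. Then we are considering the Lie algebras concentrated in weight $-1$ in the category of modules over the bialgebra $\Lambda=\Sym(\ell\wt1[-1])$.

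As in Remark \ref{rmk:meaning}, this is the category of complete modules over $\Sym(\ell^{-1}\wt{-1})$. Let $J$ be the augmentation ideal of the latter algebra. It is a non-unital commutative algebra, and its underlying object as a $\Lambda$-module is $\ell^{-1}\wt{-1}$. A $\Lambda$-module concentrated in one weight has the trivial action, so those in weight $-1$ are the objects $V\otimes J$ with $V\in\cC$. For $m\ge1$, comparing weights shows that the multiplication $J^{\otimes m}\to J$ induces an equivalence
\[ \Map_\cC(V,V')\xrightarrow{\ \sim\ }\Map_\Lambda(V\otimes J^{\otimes m},V'\otimes J). \]
So $V\mapsto V\otimes J$ is an equivalence of non-unital $\infty$-operads from $\cC$ to the modules of weight $-1$. It identifies our Lie algebras with untwisted Lie algebra structures on $V=\ell\otimes\mathfrak m$, and these are the objects of $\Lie(\cC)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propn:kappa} for $n=0$]
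The symmetric monoidal left adjoint $U=\Sym$ induces an adjunction between $w$-modules and $D_0$-modules, and both functors preserve objects of weight $0$. By Lemma \ref{lem:liekappa}, $\cQ(\cC)$ is therefore monadic over $\cC$, with a monad $T\simeq\Sym\circ\Lie$ that commutes with base change.

In the universal case $\cC=\SSeq$, the object $TV$ is concentrated in degree $0$. So the monad structure makes it an ordinary graded operad $\mathcal O$. The functors from $\cQ(\cC)$ to $\CAlg(\cC)$ and $\Lie(\cC)$ give operad maps $\Com\to\mathcal O\leftarrow\Lie$, and the induced map $\Com\circ\Lie\to\mathcal O$ is bijective. By weight and by symmetry in $b$ and $c$, there is a scalar $\lambda$ such that
\[ \{a,bc\}=\lambda(\{a,b\}c+\{a,c\}b) \]
in $\mathcal O$. There are no unary operations of weight $-1$, so $\{a,1\}=0$. Setting $c=1$ gives $\lambda=1$. Hence $\mathcal O=\bP_1$.

Now let $\cU_m=\cU_{\bP_1}^{\otimes m}$, with universal Poisson algebras $z_1,\dots,z_m$. The retracts of sums of weight shifts of monomials in the $z_i$ form an ordinary category. It is preserved by $T$, which restricts on it to the monad of $\mathcal O$. So the fibre of $\cQ(\cU_m)\to\cU_m$ over a monomial is the \emph{set} of Poisson structures on it. In particular, each $z_i$ lifts to $\cQ(\cU_m)$.

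The tensor product of these lifts is the usual tensor product of Poisson algebras. To see this, note that its commutative product is the usual one. The unit of $\cQ(\cU_m)$ is initial by Lemma \ref{lem:flat}, so the inclusions of the factors are Poisson maps. The bracket between two different factors vanishes, again because $\bP_1$ has no unary operations of weight $-1$. These properties determine the bracket, by the Leibniz rule.

By the Yoneda lemma, the space of natural symmetric monoidal maps $\Pois(\cC)^\simeq\to\cQ(\cC)^\simeq$ over $\cC^\simeq$ is a limit of products of the sets above. We have just exhibited a point of this limit. The same discreteness, applied to commutative algebras, shows that this map lies over $\CAlg(\cC)^\simeq$. Both $\Pois$ and $\cQ$ commute with $\Fun([p],-)$. So evaluating on $\Fun([p],\cC)$ for all $p$ extends the map to a natural symmetric monoidal functor $\Pois(\cC)\to\cQ(\cC)$ over $\CAlg(\cC)$. On monads it induces the isomorphism $\mathcal O\cong\bP_1$, so it is an equivalence.
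\end{proof}

\end{document}
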